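\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Fl{Fl}
\DeclareMathOperator\Exp{Exp}
\newcommand\FF{\mathbb F}
\newcommand\KK{\mathbb K}
\newcommand\OO{\mathcal O}
\newcommand\cF{\mathcal F}
\newcommand\cE{\mathcal E}
\newcommand\Ht{\widetilde H}
\newcommand\qb[2]{\genfrac[]{0pt}{}{#1}{#2}}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{rmk}{Remark}

\title{Sheaves on a non-reduced node from a transfer matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute, in every rank, the number of points over a finite field of the punctual Quot schemes of the curve $x^uy^v=0$. We deduce the number of pairs of commuting matrices with $A^uB^v=0$. The Quot series is an explicit product times a specialization of one Macdonald polynomial. We also give a transfer matrix formula which records the ranks of any chain of monomials in $A$ and $B$. In particular it counts the solutions of $AB=BA=C$ for an arbitrary matrix $C$.
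\end{abstract}

\maketitle

\section{Introduction}
In \cite{FF} the pairs of commuting matrices over a finite field $\FF_q$ were counted by an infinite product. Imposing a relation $f(A,B)=0$ amounts to counting sheaves of finite length on the plane curve $f=0$. If one also chooses $r$ generators of the sheaf, one counts points of Quot schemes. At $r=1$ these are the Hilbert schemes, which are conjecturally related to link homology \cite{ORS}. Much less is known in higher rank. The matrix problem for the node $xy=0$ was solved by Huang \cite{Huang} (see also \cite{FG}), and Huang and Jiang \cite{HJ} treated the reduced curves $y^2=x^n$ in every rank.

Our subject is the non-reduced node $x^uy^v=0$, the local model of a normal crossing divisor on a surface. Its Hilbert schemes were recently counted by Luan \cite{Luan} for $\min(u,v)\le2$, and by Huang, Jiang and Oblomkov \cite{HJO} for all $u,v$. To our knowledge, the Quot schemes of rank $r\ge2$ and the matrix problem have remained open for $u,v\ge1$, $u+v\ge3$. One cannot hope to list the sheaves in this range, since they include all modules over the wild algebra $\FF_q[x,y]/(x,y)^3$.

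We solve both problems. Let $t$ record the length and put $T=q^rt$. The generating series of the punctual Quot schemes of rank $r$ is
\[
\frac{\Ht_{(r^v)}[1-t+tT^u;q,T]}
{\prod_{b=1}^r\Big(\prod_{i=1}^u(1-q^{-b}T^i)\prod_{i=1}^v(1-q^{-b}T^i)\Big)},
\]
where $\Ht_{(r^v)}$ is the modified Macdonald polynomial of a rectangle. The matrix problem is the limit $r\to\infty$.

Filtering by the powers of one coordinate is a classical way to study these schemes on a smooth surface, cf.~\cite{Iar,Yosh}. Our main observation is that one can switch between the two coordinates in any order, at the cost of remembering one integer between $0$ and $r$. This gives a transfer matrix of size $r+1$, and a count which is much finer than the series above. To recognize the Macdonald polynomial we then use Mellit's count of bundles with a nilpotent endomorphism \cite{Mellit}.

The monomials whose ranks we record must be totally ordered by divisibility. Thus we can prescribe the Jordan type of $AB$, but not the Jordan types of $A$ and $B$ at the same time.

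Section~\ref{sec:setup} defines the generating series. In section~\ref{sec:W} we introduce the additional integer and compute the transfer matrix (Prop.~\ref{prop:W}). The refined count is Prop.~\ref{prop:main} of section~\ref{sec:calc}. After the example of rank one, we pass to infinite rank and obtain the number of solutions of $AB=BA=C$, together with a mass formula for finite group schemes (Cor.~\ref{cor:ABC}). The closed formulae for $x^uy^v=0$ are Prop.~\ref{prop:closed} and Cor.~\ref{cor:mat}. Two lemmas on Macdonald polynomials are proved in the appendices.

\section{The counting problem}\label{sec:setup}
\subsection{Quot series}
Let $R$ be a regular local ring of dimension two, with maximal ideal $(x,y)$ and residue field $\kappa$ of cardinality $q$. The main example is $\FF_q[[x,y]]$. We write $\ell$ for length, $\qb nk$ for the Gaussian binomial coefficient in base $q$, and $(a;p)_n=\prod_{b=0}^{n-1}(1-ap^b)$.

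For a finitely generated $R$-module $\cF$, set
\[
Z(\cF)=\sum_{K\subset\cF}t^{\ell(\cF/K)},
\]
where $K$ runs over the submodules of finite colength. We are mostly interested in $\cF=R_{u,v}^r$, where $R_{u,v}=R/(x^uy^v)$.

\subsection{Modules and matrices}\label{sec:mass}
The \emph{mass} of a class of modules is the sum of $1/|\Aut M|$ over its isomorphism classes. A $d$-dimensional module over $\FF_q[x,y]$ is a conjugacy class of commuting pairs of $d\times d$ matrices. In this case the mass is the number of pairs divided by $|GL_d(\FF_q)|$.

Masses are limits of counts of quotients, as in \cite{HJ}. Indeed, by Nakayama's lemma an $R$-module $M$ of finite length with $g$ minimal generators occurs
\begin{equation}\label{eq:surj}
\frac{q^{r\ell(M)}}{|\Aut M|}\prod_{b=0}^{g-1}(1-q^{b-r})
\end{equation}
times as a quotient of $R^r$, and the product tends to $1$ as $r\to\infty$.

\subsection{Lattices}
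Let $\OO$ be a discrete valuation ring with residue field $\kappa$, and $L'$ a free $\OO$-module of rank $r$. The submodules of finite colength of $L'$ are counted by the classical formula \cite{Sol}
\begin{equation}\label{eq:sol}
\sum_{L\subset L'}z^{\ell(L'/L)}=\prod_{b=1}^r\frac1{1-q^{r-b}z}.
\end{equation}
We need a refinement.

\begin{lem}\label{lem:lat}
Let $0\le j\le k\le r$, and let $\sigma:L'\to\kappa^{r-j}$ be a surjective homomorphism. The part of the sum \eqref{eq:sol} where $\dim\sigma(L)=r-k$ equals
\[
\qb{r-j}{k-j}\frac{z^{k-j}}{\prod_{b=1}^k(1-q^{r-b}z)}.
\]
\end{lem}
\begin{proof}
The binomial coefficient counts the choices of $V=\sigma(L)$. The lattice $\sigma^{-1}(V)$ has colength $k-j$. Identify it with $\OO^{r-k}\oplus\OO^k$ in such a way that $\sigma$ is the reduction of the first summand. By Nakayama's lemma, $\sigma(L)=V$ if and only if $L$ projects onto $\OO^{r-k}$. Such an $L$ is given by $L_1=L\cap\OO^k$ and an arbitrary homomorphism $\OO^{r-k}\to\OO^k/L_1$. Now apply \eqref{eq:sol} in rank $k$, with $q^{r-k}z$ in place of $z$.
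\end{proof}

\section{Construction of the transfer matrix}\label{sec:W}
In this section $F=R^r$, and $E$, $E'$ denote submodules of finite colength of $F$.

\subsection{The invariants}
Let $L_x(E)$ be the image of $E$ in $F/xF$. It is free of rank $r$ over the discrete valuation ring $R/(x)$, whose uniformizer is $y$. Denote its colength by
\[
\alpha_x(E)=\ell\big(F/(E+xF)\big).
\]
Define $L_y(E)$ and $\alpha_y(E)$ in the same way. There are two surjections onto $r$-dimensional vector spaces,
\[
\pi_x:E\to L_x(E)/yL_x(E),\qquad \pi_y:E\to L_y(E)/xL_y(E).
\]
We define $\rho(E)$ by requiring that the image of the pair $(\pi_x,\pi_y)$ have dimension $r+\rho(E)$. Thus $0\le\rho(E)\le r$, and \emph{$\rho(E)$ is symmetric in $x$ and $y$}. This symmetry is what will allow us to switch coordinates.

Since $\Ker\pi_x=(E\cap xF)+yE$ and $\pi_y(yE)=0$, we also have
\begin{equation}\label{eq:rho}
\rho(E)=\dim\pi_y(E\cap xF).
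\end{equation}
The numbers $\alpha_x,\alpha_y,\rho$ vanish for $E=F$. They do not change when $E\subset F$ is replaced with $E\oplus R\subset F\oplus R$.

\subsection{Division by $x$}
For $m\in R$, write $E:m=\{f\in F:mf\in E\}$. Multiplication by $m$ identifies $F/(E:m)$ with $m(F/E)$. In particular,
\begin{equation}\label{eq:len}
\ell(F/E)=\ell\big(F/(E:x)\big)+\alpha_x(E).
\end{equation}

Fix $E'$, and consider the $R/(x)$-module $P=E'/xE'$ and its submodule $P_0=(E'\cap xF)/xE'$. The quotient $P/P_0=L_x(E')$ is free, so we may choose a splitting
\[
P=L_x(E')\oplus P_0.
\]
Moreover $P_0\cong(E':x)/E'$ is the kernel of $x$ on $F/E'$. It has the same length as the cokernel, that is, $\ell(P_0)=\alpha_x(E')$. Below $\pi_y$ refers to $E'$. It factors through $P/yP$.

\begin{lem}\label{lem:div}
The submodules $E$ with $E:x=E'$ are in bijection with the pairs $(L,\phi)$, where $L\subset L_x(E')$ has finite colength and $\phi\in\Hom(L,P_0)$. Here $E/xE'$ is the graph of $\phi$. Let $i$ be the dimension of the kernel of
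\begin{equation}\label{eq:map}
L/yL\to L_y(E')/xL_y(E'),\qquad e\mapsto\pi_y(e)+\pi_y(\phi(e)).
\end{equation}
Then
\[
\alpha_x(E)=\alpha_x(E')+\ell(L_x(E')/L),\qquad
\alpha_y(E)=\alpha_y(E')+i,\qquad \rho(E)=i.
\]
\end{lem}
\begin{proof}
The condition $E:x=E'$ is equivalent to $E\cap xF=xE'$, and it implies $xE'\subset E\subset E'$. It therefore says that $E/xE'$ is a submodule of $P$ which meets $P_0$ trivially. These submodules are the graphs. As $L=L_x(E)$, the first formula follows.

Reducing the inclusions $xE'\subset E\subset E'$ modulo $yF$, we get
\[
xL_y(E')\subset L_y(E)\subset L_y(E').
\]
The image of \eqref{eq:map} is $L_y(E)/xL_y(E')$. The source and the target of \eqref{eq:map} both have dimension $r$. Hence $L_y(E')/L_y(E)$ has length $i$, which is the second formula.

Finally, apply \eqref{eq:rho} to $E$. The image of $E\cap xF=xE'$ in $L_y(E)/xL_y(E)$ is $xL_y(E')/xL_y(E)$. This is isomorphic to $L_y(E')/L_y(E)$, so $\rho(E)=i$.
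\end{proof}

\subsection{The transfer matrix}
For $0\le i,j\le r$, define
\begin{equation}\label{eq:W}
W^r_{ij}(z)=\sum_{k=\max(i,j)}^{\min(r,i+j)}
\qb{r-j}{k-j}\qb ki\,
\frac{z^{k-j}\prod_{b=0}^{k-i-1}(q^j-q^b)}{q^{jk}\prod_{b=1}^k(1-q^{r-b}z)}.
\end{equation}

\begin{prop}\label{prop:W}
If $\rho(E')=j$, then
\[
\sum_{\substack{E:x=E'\\ \rho(E)=i}}z^{\alpha_x(E)-\alpha_x(E')}=q^{r\alpha_x(E')}\,W^r_{ij}(z).
\]
Every $E$ in this sum satisfies $\alpha_y(E)=\alpha_y(E')+i$. The same holds with $x$ and $y$ exchanged.
\end{prop}
\begin{proof}
We count the pairs $(L,\phi)$ of Lem.~\ref{lem:div}. Identify the target of $\pi_y$ with $\kappa^r$. By \eqref{eq:rho}, the subspace $U=\pi_y(P_0)$ has dimension $j$. Thus $\pi_y$ induces a surjection $\sigma:L_x(E')\to\kappa^r/U$ onto a space of dimension $r-j$.

Fix $L$ with $\dim\sigma(L)=r-k$. The kernel $V$ of $L/yL\to\kappa^r/U$ has dimension $k$ and does not depend on $\phi$. The map \eqref{eq:map} restricts to a map $V\to U$ with the same kernel. Since $L$ is free, the homomorphism
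\[
\Hom(L,P_0)\to\Hom(L/yL,U)\to\Hom(V,U)
\]
is onto. So, as $\phi$ takes its $q^{r\alpha_x(E')}$ values, the restriction of \eqref{eq:map} takes each of the $q^{jk}$ values in $\Hom(V,U)$ equally often.

The number of linear maps $V\to U$ with kernel of dimension $i$ is $\qb ki\prod_{b=0}^{k-i-1}(q^j-q^b)$. It vanishes unless $i\le k\le i+j$. Summing over $L$ with Lem.~\ref{lem:lat}, and then over $k$, gives \eqref{eq:W}.
\end{proof}

\section{Calculation of the series}\label{sec:calc}
\subsection{Chains of monomials}
Let $\xi=(\xi_1,\ldots,\xi_n)$ be a word in the letters $x,y$. Put $m_i=\xi_1\cdots\xi_i$ and $m_0=1$. Given integers $r_1\ge\cdots\ge r_n\ge r_{n+1}=0$, consider
\[
\cF=\bigoplus_{i=1}^n\big(R/(m_i)\big)^{r_i-r_{i+1}}
\]
and the series
\[
Z_\xi(\cF)=\sum_{K\subset\cF}\ \prod_{i=1}^nt_i^{\,\ell(m_{i-1}M/m_iM)},\qquad M=\cF/K.
\]
It reduces to $Z(\cF)$ when all $t_i=t$. If all $r_i$ with $i\le n$ equal $r$ and $m_n=x^uy^v$, then $\cF=R_{u,v}^r$. Introduce the monomials
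\begin{equation}\label{eq:param}
T_i=q^{r_i}t_i,\qquad
z_i=t_i\prod_{j<i,\ \xi_j=\xi_i}T_j,\qquad
s_i=\prod_{j<i,\ \xi_j\ne\xi_i}T_j.
\end{equation}

\begin{prop}\label{prop:main}
With $\rho_{n+1}=0$, one has
\begin{equation}\label{eq:main}
Z_\xi(\cF)=\sum_{\substack{\rho_1,\ldots,\rho_n\\0\le\rho_i\le r_i}}\ \prod_{i=1}^n s_i^{\rho_i}\,W^{r_i}_{\rho_i\rho_{i+1}}(z_i).
\end{equation}
\end{prop}
\begin{proof}
Present $\cF$ as the quotient of $F=R^{r_1}$ by the relations $m_ie_b=0$ for $r_{i+1}<b\le r_i$. Let $E$ be the preimage of $K$, and put $E_i=E:m_{i-1}$. This identifies the submodules $K$ with the chains $E_1\subset\cdots\subset E_{n+1}=F$ of finite colength such that
\[
E_i:\xi_i=E_{i+1},\qquad e_b\in E_i\ \text{ for }b>r_i.
\]
As $F/E_i\cong m_{i-1}M$, the exponent of $t_i$ is $\alpha_{\xi_i}(E_i)$.

We construct the chain starting from $E_{n+1}$. Both $E_i$ and $E_{i+1}$ contain the $e_b$ with $b>r_i$. After splitting these off, the choice of $E_i$ is described by Prop.~\ref{prop:W} in rank $r_i$. Set
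\[
\rho_i=\rho(E_i),\qquad\gamma_i=\alpha_{\xi_i}(E_{i+1}),\qquad d_i=\alpha_{\xi_i}(E_i)-\gamma_i.
\]
The step from $E_{j+1}$ to $E_j$ raises $\alpha_{\xi_j}$ by $d_j$, and raises the other $\alpha$ by $\rho_j$. Therefore
\[
\gamma_i=\sum_{j>i,\ \xi_j=\xi_i}d_j+\sum_{j>i,\ \xi_j\ne\xi_i}\rho_j.
\]
The number of chains with given $(d_i,\rho_i)_{1\le i\le n}$ is thus
\begin{equation}\label{eq:chains}
\prod_{i=1}^nq^{r_i\gamma_i}\,[z^{d_i}]\,W^{r_i}_{\rho_i\rho_{i+1}}(z),
\end{equation}
and each of them has weight $\prod_it_i^{\gamma_i+d_i}$. It remains to note that $\prod_iT_i^{\gamma_i}t_i^{d_i}=\prod_iz_i^{d_i}s_i^{\rho_i}$, and to sum over the $d_i$.
\end{proof}

\begin{cor}\label{cor:poly}
The series $Z_\xi(\cF)$ depends on $R$ only through $q$. It becomes a polynomial after multiplication by $\prod_{i=1}^n\prod_{b=1}^{r_i}(1-q^{r_i-b}z_i)$. Each coefficient of $Z_\xi(\cF)$ is a polynomial in $q-1$ with nonnegative integer coefficients.
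\end{cor}
\begin{proof}
Only the last claim needs an argument. In the proof of Prop.~\ref{prop:W}, $U$ is a quotient of $P_0$. So \eqref{eq:chains} vanishes for all $q$ unless $\rho_{i+1}\le\gamma_i$ for every $i$. In that case $q^{r_i\gamma_i}$ absorbs the factor $q^{jk}$ of \eqref{eq:W}. All the other factors expand nonnegatively in $q-1$ and $z$.
\end{proof}

\subsection{The example of $r=1$}
Here \eqref{eq:W} reads
\[
W^1(z)=\frac1{1-z}\begin{pmatrix}1-z&1-q^{-1}\\ z&q^{-1}\end{pmatrix}.
\]
Take $\xi=(y,x,y)$ and all $t_i=t$. Then $(z_1,z_2,z_3)=(t,t,qt^2)$ and $(s_1,s_2,s_3)=(1,qt,qt)$. Separating $\rho_3=0$ from $\rho_3=1$, we find
\[
Z(R_{1,2})=\frac{(1-t+qt^2)(1-qt^2)+qt^3(q-1+qt)}{(1-t)^2(1-qt^2)}
=\frac{1-t+q^2t^3}{(1-t)^2(1-qt^2)}.
\]
The coefficient of $t^4$ is $1+q+3q^2$. This can be seen directly. There are $1+q+q^2$ ideals of colength $4$ containing $(x,y)^3$. The other ideals of colength $4$ are curvilinear, and they contain $xy^2$ exactly when they are tangent to an axis. Each axis contributes $q^2$ of them.

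\subsection{Infinite rank}
Let
\[
\widehat Z_\xi(T_1,\ldots,T_n)=\sum_M\frac1{|\Aut M|}\prod_{i=1}^nT_i^{\,\ell(m_{i-1}M/m_iM)},
\]
where $M$ runs over the isomorphism classes of $R/(m_n)$-modules of finite length. For $R=\FF_q[[x,y]]$, this counts commuting nilpotent pairs $(A,B)$ according to the ranks of all the $m_i(A,B)$. The limit of $W^r_{ij}(q^{-r}z)$ as $r\to\infty$ is
\[
\widehat W_{ij}(z)=\sum_{k=\max(i,j)}^{i+j}\qb ki\,
\frac{z^{k-j}\prod_{b=0}^{k-i-1}(q^j-q^b)}{q^{k^2}\,(q^{-1};q^{-1})_{k-j}\,(q^{-1}z;q^{-1})_k}.
\]

\begin{prop}\label{prop:coh}
Let $s_i$ be as in \eqref{eq:param}, and $\hat z_i=\prod_{j\le i,\ \xi_j=\xi_i}T_j$. With $\rho_{n+1}=0$, one has
\[
\widehat Z_\xi(T_1,\ldots,T_n)=\sum_{\rho_1,\ldots,\rho_n\ge0}\ \prod_{i=1}^ns_i^{\rho_i}\,\widehat W_{\rho_i\rho_{i+1}}(\hat z_i).
\]
\end{prop}
\begin{proof}
In \eqref{eq:main} take $r_1=\cdots=r_n=r$ and $t_i=q^{-r}T_i$, so that $z_i=q^{-r}\hat z_i$. By \eqref{eq:surj} the left side tends coefficientwise to $\widehat Z_\xi$. For $i\ge j$ the series $W^r_{ij}(z)$ is divisible by $z^{i-j}$. Hence a term on the right side has total degree at least $\max_i\rho_i$, and the limit may be taken term by term.
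\end{proof}

For a nilpotent matrix $C$ of Jordan type $\lambda$, let $f_\lambda(q)$ be the number of pairs of matrices over $\FF_q$ with $AB=BA=C$. Let $a_\lambda(q)$ be the order of the centralizer of $C$ in the general linear group; it is a polynomial in $q$ \cite[II (1.6)]{Mac}. We write $\lambda'$ for the conjugate partition. A finite commutative group scheme $G$ of $p$-power order has \emph{type} $\lambda$ if $G[p^i]$ has order $p^{\lambda'_1+\cdots+\lambda'_i}$ for all $i$.

\begin{cor}\label{cor:ABC}
Let $\xi=(x,y,\ldots,x,y)$ have length $2n$. Then
\[
\sum_{\lambda_1\le n}\frac{f_\lambda(q)}{a_\lambda(q)}\prod_{i=1}^nT_i^{\lambda'_i}
=\frac{\widehat Z_\xi(T_1,T_1,\ldots,T_n,T_n)}{\prod_{i=1}^n(1-T_1\cdots T_i)^2}.
\]
In particular $f_\lambda(q)$ is a polynomial in $q$. The mass of the finite commutative group schemes of type $\lambda$ over the prime field $\FF_p$ is $f_\lambda(p)/a_\lambda(p)$.
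\end{cor}
\begin{proof}
The ratio $f_\lambda/a_\lambda$ is the mass of the $\FF_q[x,y]$-modules on which $xy$ is nilpotent of type $\lambda$. Such a module is canonically the sum of three parts: one where $x$ and $y$ are nilpotent, one where $x$ is invertible, and one where $y$ is invertible. The first part gives the numerator. In the second part, $A$ is any invertible matrix commuting with $C$, and $B=A^{-1}C$. So every Jordan type has mass $1$ there, and likewise in the third part. This gives the denominator.

By Prop.~\ref{prop:coh}, $f_\lambda$ is a rational function of $q$ with rational coefficients. It takes integer values at all prime powers, so it is a polynomial.

By Dieudonn\'e theory \cite[Ch.~III]{Dem}, the finite commutative group schemes of $p$-power order over $\FF_p$ are anti-equivalent to the modules of finite cardinality over $\mathbb Z_p[x,y]/(xy-p)$. The order of a group scheme is the cardinality of its module. The localization of this ring at $(x,y)$ is regular of dimension two, with parameters $x,y$ and residue field $\FF_p$. The same decomposition into three parts therefore gives the same series.
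\end{proof}

For instance, $f_{(2,1)}(q)=q^2(q-1)(4q^2-q-1)$. The corollary also covers an arbitrary matrix $C$. Indeed $A$ and $B$ preserve the nilpotent and the invertible parts of $C$, and the invertible part contributes the order of its centralizer.

\subsection{Removing a branch}
From now on $T=q^rt$, and
\[
\zeta_u=\prod_{i=1}^u\prod_{b=1}^r\frac1{1-q^{-b}T^i}.
\]
Square brackets denote plethystic substitution. For example, the power sum $p_k[1-t+tw]$ is $1-t^k+t^kw^k$.

Let $N$ be an $R/(x)$-module of finite length. Define $\Fl_N[X]$ as the sum of $\prod_iX_i^{\ell(N_i/N_{i-1})}$ over all chains of submodules $0=N_0\subset N_1\subset\cdots$ with union $N$. This is a symmetric function of degree $\ell(N)$, because the Hall algebra is commutative \cite[Ch.~II]{Mac}. By definition,
\begin{equation}\label{eq:Fl}
\Fl_N[w]=w^{\ell(N)},\qquad \Fl_N[X+Y]=\sum_{U\subset N}\Fl_U[X]\,\Fl_{N/U}[Y].
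\end{equation}
For $f\in R$ not divisible by $x$, put
\[
\Psi_f[X]=\sum_{K\subset\cF}t^{\ell(\cF/K)}\,\Fl_{K/xK}[X],\qquad\cF=(R/(f))^r.
\]

\begin{lem}\label{lem:branch}
One has $Z\big((R/(x^uf))^r\big)=\zeta_u\,\Psi_f[1-t+tT^u]$.
\end{lem}
\begin{proof}
Let $F=R^r$. For a variable $w$, Lem.~\ref{lem:div} together with \eqref{eq:sol} and \eqref{eq:len} gives
\[
\sum_{E:x=E'}t^{\ell(F/E)}w^{\alpha_x(E)}
=\frac{t^{\ell(F/E')}\,(Tw)^{\alpha_x(E')}}{\prod_{b=1}^r(1-q^{-b}Tw)}.
\]
Apply this $u$ times, with $w=1,T,\ldots,T^{u-1}$. Since $E\supset x^ufF$ if and only if $E:x^u\supset fF$, the left side of the lemma equals
\[
\zeta_u\sum_{K\subset\cF}t^{\ell(\cF/K)}\,w^{\ell((K:x)/K)}\qquad\text{at }w=T^u.
\]
By \eqref{eq:Fl}, $w^{\ell((K:x)/K)}$ is the sum of $\Fl_{K'/K}[w-1]$ over the $K'\subset\cF$ with $xK'\subset K\subset K'$. Sum first over $K$, for fixed $K'$. Using \eqref{eq:Fl} again, we get
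\[
t^{\ell(\cF/K')}\sum_{xK'\subset K\subset K'}\Fl_{K'/K}[t(w-1)]
=t^{\ell(\cF/K')}\,\Fl_{K'/xK'}[1+t(w-1)].\qedhere
\]
\end{proof}

The case $f=1$ gives $Z(R_{u,0}^r)=\zeta_u$, and symmetrically $Z(R_{0,v}^r)=\zeta_v$.

\subsection{The closed formula}
We use the modified Macdonald polynomials $\Ht_\nu[X]=\Ht_\nu[X;q,T]$ as in \cite{GHT}, so that $\Ht_{(2)}=s_2+qs_{11}$. The cell of $\nu$ in row $i$ and column $j$ has weight $\chi=q^{j-1}T^{i-1}$, and $\prod_{\chi\in\nu}$ is the product over the cells. With $a$ and $l$ the arm and the leg of a cell, set
\[
h_\nu=\prod(q^a-T^{l+1})(T^l-q^{a+1}).
\]
We recall the evaluation $\Ht_\nu[w-1]=\prod_{\chi\in\nu}(w-\chi)$.

\begin{lem}\label{lem:mellit}
For $R=\FF_q[[x,y]]$ and $r,v\ge1$, one has $\Psi_{y^v}[X]=\zeta_v\,\Ht_{(r^v)}[X]$.
\end{lem}

\begin{lem}\label{lem:binom}
For $r,v\ge1$,
\[
\Ht_{(r^v)}[1+Y]=\sum_\nu\frac{\Ht_\nu[Y]}{h_\nu}\prod_{\chi\in\nu}\frac{(q^r-\chi)(T^v-\chi)}{\chi}.
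\]
\end{lem}

Lem.~\ref{lem:mellit} is deduced from Mellit's theorem in Appendix~\ref{app:mellit}. Lem.~\ref{lem:binom} is a form of the known evaluation of generalized binomial coefficients at a rectangle. A proof in our normalization is in Appendix~\ref{app:binom}.

\begin{prop}\label{prop:closed}
For all $r,u,v\ge1$,
\begin{align}
Z(R_{u,v}^r)&=\zeta_u\,\zeta_v\,\Ht_{(r^v)}[1-t+tT^u]\label{eq:closed1}\\
&=\zeta_u\,\zeta_v\sum_\nu\frac{t^{|\nu|}}{h_\nu}\prod_{\chi\in\nu}\frac{(q^r-\chi)(T^u-\chi)(T^v-\chi)}{\chi},\label{eq:closed2}
\end{align}
where $\nu$ has at most $\min(u,v)$ rows and at most $r$ columns.
\end{prop}
\begin{proof}
By Cor.~\ref{cor:poly} we may assume $R=\FF_q[[x,y]]$. Then \eqref{eq:closed1} follows from Lem.~\ref{lem:branch} and \ref{lem:mellit}. For \eqref{eq:closed2}, take $Y=t(T^u-1)$ in Lem.~\ref{lem:binom}. The product vanishes for $\nu$ outside the stated range.
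\end{proof}

\begin{cor}\label{cor:mat}
Let $u,v\ge1$, and let $c_d$ be the number of pairs of $d\times d$ matrices over $\FF_q$ with $AB=BA$ and $A^uB^v=0$. Then
\[
\sum_{d\ge0}\frac{c_d\,T^d}{|GL_d(\FF_q)|}
=\frac{\displaystyle\sum_\nu\frac{T^{|\nu|}}{h_\nu}\prod_{\chi\in\nu}\frac{(T^u-\chi)(T^v-\chi)}{\chi}}
{\prod_{i=1}^u(T^i;q^{-1})_\infty\ \prod_{i=1}^v(T^i;q^{-1})_\infty},
\]
where $\nu$ has at most $\min(u,v)$ rows.
\end{cor}
\begin{proof}
Put $t=q^{-r}T$ in \eqref{eq:closed2}. The term indexed by $\nu$ is a power series divisible by $T^{|\nu|}$, since $h_\nu\ne0$ at $T=0$ and each $(T^u-\chi)/\chi$ is a polynomial in $T$. So we may let $r\to\infty$ term by term. By \eqref{eq:surj} the limit counts the nilpotent pairs. As in the proof of Cor.~\ref{cor:ABC}, the parts where $A$ or $B$ is invertible contribute the remaining factors $\prod_{i=1}^v(1-T^i)^{-1}$ and $\prod_{i=1}^u(1-T^i)^{-1}$.
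\end{proof}

We end with a comparison to the known cases. At $r=1$, which is the case treated in \cite{Luan,HJO}, we have $T=qt$ and the sum in \eqref{eq:closed2} becomes
\[
\sum_{j=0}^{\min(u,v)}t^j\,\frac{(T;T)_v}{(T;T)_j\,(T;T)_{v-j}}\prod_{i=0}^{j-1}(T^u-T^i).
\]
For $u=v=2$ this is $1-t-qt^2+(q+q^2)t^3+(q^3-q^2)t^4-q^3t^5+q^4t^6$, in agreement with \cite[Ex.~11.7]{Luan}. At $u=v=1$, Prop.~\ref{prop:coh} for the word $(x,y)$ gives
\[
\frac1{(q^{-1}T;q^{-1})_\infty}\sum_{i\ge0}\frac{q^{-i^2}\,T^{2i}}{(q^{-1};q^{-1})_i\,(q^{-1}T;q^{-1})_i},
\]
which is the count of mutually annihilating nilpotent matrices in \cite{Huang}.

\appendix
\section{Lattices on a thick line}\label{app:mellit}
We prove Lem.~\ref{lem:mellit}. Call a vector bundle on $\mathbb P^1$ over $\FF_q$ \emph{nonpositive} if it is a sum of line bundles of degree $\le0$. Let $x$ be a coordinate at $0\in\mathbb P^1$. The result we use is the following.

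\begin{thm*}[Mellit {\cite[Sect.~5]{Mellit}}]
Let $(\cE,\theta)$ run over the isomorphism classes of nonpositive bundles with a nilpotent endomorphism such that $\Ker\theta^i/\Ker\theta^{i-1}$ has rank $\lambda_i$ for all $i$. Regard the fibre $\cE|_0$ as an $\FF_q[[y]]$-module through $y=\theta$. Then
\[
\Omega[X]=\sum_{(\cE,\theta)}\frac{T^{-\deg\cE}}{|\Aut(\cE,\theta)|}\,\Fl_{\cE|_0}[X]
\qquad\text{satisfies}\qquad\Omega[X]=\Ht_\lambda[X;q,T]\,\Omega[1].
\]
\end{thm*}

We take $\lambda=(r^v)$, so that $\theta$ generically has $r$ Jordan blocks of size $v$. Write $\Psi=\Psi_{y^v}$, $\OO=\FF_q[[x]]$, $\KK=\FF_q((x))$ and $\cF=(\OO[y]/y^v)^r$. For any $\OO[y]/y^v$-module $K$, taking the coefficient of $y^{v-1}$ is a bijection
\begin{equation}\label{eq:dual}
\Hom_{\OO[y]}(K,\cF)\cong\Hom_\OO(K,\OO^r).
\end{equation}

For a $y$-stable $\OO$-lattice $K$ in $\cF\otimes\KK$, let $L(K)$ be the kernel of $y$ on $K$. It is a lattice in $y^{v-1}\cF\otimes\KK=\KK^r$. Let $\Psi_L$ be the part of the sum $\Psi$ where $L(K)=L$. We first show that
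\begin{equation}\label{eq:indep}
\Psi_L[X]\,\Psi[1]=\Psi[X]\,\Psi_L[1].
\end{equation}

The isomorphism classes of such lattices $K$ are the orbits of $\Gamma=GL_r(\KK[y]/y^v)$. If $g_0$ denotes the reduction of a matrix $g$ modulo $y$, then $L(gK)=g_0L(K)$. In each orbit choose $K_0$ with $L(K_0)=\OO^r$. The matrices $g$ with $gK_0\subset\cF$ form a lattice $H$ in the matrix algebra. Under \eqref{eq:dual}, the map $g\mapsto g_0$ is the restriction to $L(K_0)$, which is a direct summand of the $\OO$-module $K_0$. So this map sends $H$ onto the set of all $r\times r$ matrices over $\OO$.

Let $dg$ be an additive Haar measure on the matrix algebra. Then $|\det g_0|^{-rv}dg$ is a bi-invariant measure on $\Gamma$. The set $\{g\in H:g_0\OO^r=L\}$ is a union of cosets $g\Aut K_0$, one for each $K\subset\cF$ with $K\cong K_0$ and $L(K)=L$. By the surjectivity just shown, its measure is the additive volume of $H$ times a function of $L$. The number of these $K$ is therefore a function of $K_0$ times a function of $L$. The same is true of their weight $t^{\ell(\cF/K)}$, because $\ell(\cF/K)-v\,\ell(\OO^r/L)$ depends only on $K_0$. Finally $\Fl_{K/xK}$ depends only on $K_0$. Hence the series $\Psi_L[X]$ are all proportional, with ratios independent of $X$. This proves \eqref{eq:indep}.

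Now let $\cF_N=\OO_{\mathbb P^1}(N)^r\otimes\FF_q[y]/y^v$ for $N\ge0$, and put
\[
S_N[X]=\sum_{\cE\subset\cF_N}t^{-\deg\cE}\,\Fl_{\cE|_0}[X].
\]
Here $\cE$ runs over the nonpositive $y$-stable subsheaves of finite colength. Nonpositivity is preserved by subsheaves and by extensions, and $y^{i-1}$ embeds $\Ker y^i/\Ker y^{i-1}$ in $\Ker y$. So $\cE$ is nonpositive if and only if $\Ker(y|_\cE)$ is. Once this kernel is fixed as a subsheaf of $\cF_N$, the completed stalks of $\cE$ at the closed points are chosen independently. Applying \eqref{eq:indep} at the point $0$, we obtain
\begin{equation}\label{eq:SN}
S_N[X]\,\Psi[1]=\Psi[X]\,S_N[1].
\end{equation}

On the other hand, a pair $(\cE,\theta)$ occurs in $S_N$ as many times as there are $y$-linear injections $\cE\to\cF_N$, divided by $|\Aut(\cE,\theta)|$. As in \eqref{eq:dual}, the $y$-linear maps are identified with $\Hom(\cE,\OO_{\mathbb P^1}(N)^r)$. This set has $q^{r^2v(N+1)-r\deg\cE}$ elements. A map is injective if and only if it is injective on $\Ker\theta$, a subbundle of rank $r$.

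The proportion of injective maps tends to $1$ as $N\to\infty$. To see this, fix a closed point with residue field $\FF_{q^e}$. For large $N$, the restriction to the fibre of $\Ker\theta$ at this point is a uniformly distributed $r\times r$ matrix over $\FF_{q^e}$. The proportion is then at least $(q^{-e};q^{-e})_r$, and $e$ can be taken arbitrarily large.

There are finitely many pairs $(\cE,\theta)$ of each degree. Hence $q^{-r^2v(N+1)}S_N[X]$ tends coefficientwise to $\Omega[X]$, with $T=q^rt$. By \eqref{eq:SN} and Mellit's theorem, $\Psi[X]=\Psi[1]\,\Ht_{(r^v)}[X]$. Since $\Psi[1]=Z(R_{0,v}^r)=\zeta_v$, the lemma follows.\qed

\section{The expansion of $\Ht_{(r^v)}[1+Y]$}\label{app:binom}
We prove Lem.~\ref{lem:binom}, treating $q$ and $T$ as indeterminates. Let $\mu=(r^v)$, and let $c_\nu(r,v)$ be the coefficient of $\Ht_\nu[Y]$ in $\Ht_\mu[1+Y]$.

Let $P_\lambda,Q_\lambda$ be the Macdonald functions with parameters $q$ and $\tau=1/T$, and write $P_\lambda P_\nu=\sum_\eta f^\eta_{\lambda\nu}P_\eta$. One has $\Ht_\lambda[X]=Q_\lambda[X/(1-\tau)]/\varepsilon_\lambda$, where by \cite[VI.6]{Mac}
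\[
\varepsilon_\lambda=Q_\lambda\Big[\frac1{1-\tau}\Big]=\frac{\tau^{\sum_i(i-1)\lambda_i}}{\prod(1-q^{a+1}\tau^l)}.
\]
The coproduct formula $Q_\mu[X+Y]=\sum f^\mu_{\lambda\nu}Q_\lambda[X]Q_\nu[Y]$ of \cite[VI.7]{Mac} gives
\[
c_\nu(r,v)=\sum_\lambda f^\mu_{\lambda\nu}\,\varepsilon_\lambda\,\varepsilon_\nu/\varepsilon_\mu,
\]
and $f^\mu_{\lambda\nu}=0$ unless $\lambda,\nu\subset\mu$.

Assume $\nu\subset\mu$, and put $\bar\nu=(r-\nu_v,\ldots,r-\nu_1)$. In $v$ variables, the $P_\lambda$ are orthogonal for the constant term scalar product $\langle\ ,\ \rangle'$ of \cite[VI.9]{Mac}. Moreover $P_\mu=(X_1\cdots X_v)^r$ and $P_{\bar\nu}(X)=P_\mu(X)P_\nu(X^{-1})$. It follows that
\[
f^\mu_{\lambda\nu}\,\langle1,1\rangle'=\langle P_\lambda,P_{\bar\nu}\rangle'=\delta_{\lambda\bar\nu}\,\langle P_\nu,P_\nu\rangle'.
\]
So $c_\nu(r,v)$ depends on $r$ only through $\varepsilon_{\bar\nu}/\varepsilon_\mu$. Increasing $r$ by one adds a column of height $v$ to both $\bar\nu$ and $\mu$, whence
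\[
\frac{c_\nu(r+1,v)}{c_\nu(r,v)}=\prod_{i=1}^v\frac{1-q^{r+1}\tau^{i-1}}{1-q^{r+1-\nu_i}\tau^{i-1}}
=\prod_{\chi\in\nu}\frac{q^{r+1}-\chi}{q^r-\chi}.
\]
The symmetry $\Ht_{\lambda'}[X;q,T]=\Ht_\lambda[X;T,q]$ gives the dependence on $v$ in the same way. Therefore
\[
c_\nu(r,v)=g_\nu\prod_{\chi\in\nu}(q^r-\chi)(T^v-\chi),
\]
with $g_\nu$ independent of $r$ and $v$. This also holds for $\nu\not\subset\mu$, where both sides vanish.

It remains to find $g_\nu$. Put $\Delta=(1-q)(1-T)$, $D_\mu=\Delta\sum_{\chi\in\mu}\chi-1$ and $\Exp[X]=\exp\sum_{k\ge1}p_k[X]/k$. Let $\nabla$ multiply $\Ht_\nu$ by $\prod_{\chi\in\nu}(-\chi)$. With these signs, the identity of Garsia, Haiman and Tesler \cite{GHT} and a specialization of the Cauchy formula read
\[
\Ht_\mu[1+Y]=\Exp[Y/\Delta]\ \nabla^{-1}\Exp[-YD_\mu/\Delta],\qquad
\Exp[Y/\Delta]=\sum_\nu\frac{\Ht_\nu[Y]}{h_\nu}\prod_{\chi\in\nu}\chi.
\]
Take $q,T$ generic complex numbers of modulus less than $1$, and let $r,v\to\infty$. All power sums of $D_\mu=q^rT^v-q^r-T^v$ tend to $0$. So $\Ht_\mu[1+Y]$ tends to $\Exp[Y/\Delta]$ in each degree. Comparing coefficients of $\Ht_\nu[Y]$, we get $g_\nu\prod_{\chi\in\nu}\chi^2=h_\nu^{-1}\prod_{\chi\in\nu}\chi$, as required.\qed

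\end{document}
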